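\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{C-planarity of Embedded Cyclic c-Graphs:\\ A Short Proof and a Linear-Time Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Fulek's theorem that c-planarity of a cyclic clustered graph with a fixed combinatorial embedding can be tested in quadratic time, and we lower the running time to linear. The same test handles all embedded flat clustered graphs with three clusters. It alternates between contracting the components of the clusters and splitting vertices, which is a form of Minc's derivative. A single argument about two-coloured plane graphs shows, in both directions at once, that this preserves the answer. A degree count bounds the running time.
\end{abstract}

\section{Introduction}

Clustered planarity, or c-planarity, was introduced by Feng, Cohen and Eades~\cite{FCE95}. It asks for a crossing-free drawing of a graph in which prescribed groups of vertices occupy discs and no edge crosses the boundary of a disc twice. Biedl~\cite{B98} solved the case of two clusters, and Cortese et al.~\cite{CDPP05} that of a cycle with three clusters. Fulek~\cite{F17} gave a quadratic-time test for graphs with a fixed embedding whose clusters are arranged in a cycle. His proof, which builds on work on strip planarity~\cite{ADDF17}, subdivides faces until they have a special form and then looks for a perfect matching. Its hardest part is a redrawing argument that justifies the subdivision.

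More general results have appeared since. C-planarity itself can be decided in polynomial~\cite{FT22}, and indeed quadratic~\cite{BFR21}, time. When the clusters and the bundles of edges between them must follow an embedded host graph, the problem was solved by Fulek~\cite{F17b} in quadratic time for a fixed embedding. It was solved without that restriction by Fulek and Kyn\v{c}l~\cite{FK18} and, in time $O(n\log n)$ for inputs of size $n$, by Akitaya, Fulek and T\'oth~\cite{AFT19}. These three papers develop the \emph{derivative} of Minc~\cite{M97} and M.~Skopenkov~\cite{S03}, and the related local operations of Cortese et al.~\cite{CDPP09}.

In the present note we prove the theorem of~\cite{F17} using only elementary facts about plane graphs. We need no matchings, winding numbers or special faces, and the embedding changes only by contractions and vertex splits. The closest earlier work is~\cite{F17b}, and the operation we iterate is the one used there, restricted to a host cycle. Our contribution is the analysis. In~\cite{F17b} the two directions of the equivalence between an input and its derivative need different constructions, one of them resting on a lemma from~\cite{FKMP15}. Here they are the same argument, with ``at least one'' and ``at most one'' exchanged. There is also no host graph to rebuild and no class of locally injective inputs to analyse. Finally, a degree count shows that every round pays for itself. This gives a linear bound, which we have not found in the literature.

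\medskip\noindent{\bf Notation.}
Graphs may have loops and multiple edges. Curves are piecewise linear, and an edge that meets an auxiliary curve crosses it. A \emph{combinatorial embedding} prescribes the \emph{rotation}, that is, the cyclic order of the edges, at each vertex. It determines the embedding of a connected graph on the sphere up to an orientation-preserving homeomorphism. As in~\cite{F17}, the outer face and the relative position of the components are not prescribed.

A \emph{c-graph} is a graph $G=(V,E)$ with a partition of $V$ into \emph{clusters} $V_0,\dots,V_{c-1}$. Indices are taken modulo $c$, and $E_i$ is the set of edges between $V_i$ and $V_{i+1}$. A c-graph with a combinatorial embedding is \emph{c-planar} if there are an embedding in the plane with the given rotations and closed discs $D_0,\dots,D_{c-1}$ with disjoint interiors such that $V_i$ lies in the interior of $D_i$ and no edge meets any $\partial D_i$ more than once. It is \emph{cyclic} if $c\ge3$, every edge lies within a cluster or in some $E_i$, and no $E_i$ is empty.

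\begin{theorem}\label{thm:main}
Let $G$ be a c-graph with a given combinatorial embedding that is cyclic or has at most three clusters. Whether $G$ is c-planar can be decided in time $O(|V|+|E|)$.
\end{theorem}

This is the time needed to read the input. It is $O(|V|)$ for simple graphs, where the bound of~\cite{F17} is $O(|V|^2)$.

\medskip\noindent{\bf Further research directions.}
Our time bound relies on a directed path being described by its length alone, which fails once the host graph branches. We do not know whether linear time is possible in the general setting of~\cite{F17b}.

\medskip\noindent{\bf Organization.}
Section~\ref{sec:pre} outlines the proof and collects the tools. Section~\ref{sec:alg} presents and analyses the algorithm. The routine passage between discs and fans is in the Appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Outline of the approach}

We keep $G$ fixed on the sphere and look for $c$ curves, called walls, that separate consecutive clusters. Direct the edges of $E_i$ from $V_i$ to $V_{i+1}$. After contracting the components of the clusters, we split each vertex into an incoming and an outgoing half. This yields $2c$ half-clusters, and hence $2c$ places for a wall. The walls in the even places exist if and only if those in the odd places do, because either family can be drawn between the members of the other. We therefore switch to the other family. It crosses fewer edges, unless $G$ is a directed cycle, and in that case the answer is immediate.

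\subsection{Fans}

An \emph{instance} is a connected c-graph embedded on the sphere, with $c\ge3$ possibly empty clusters, in which every edge lies within a cluster or in some $E_i$. The edges of $E_i$ are called \emph{arcs} and are directed from $V_i$ to $V_{i+1}$.

A \emph{fan} of an instance $G$ consists of a closed annulus containing $G$ in its interior and disjoint simple curves $W_0,\dots,W_{c-1}$, the \emph{walls}. The walls run across the annulus from one boundary circle to the other, occur in this cyclic order, and satisfy the following.
\begin{itemize}
\item $V_i$ lies in the interior of the \emph{sector} $R_i$, the closed disc between $W_{i-1}$ and $W_i$.
\item $W_i$ crosses every arc of $E_i$ once and meets $G$ nowhere else.
\end{itemize}
Whether a fan exists depends only on the clusters and the rotations. Fans are a version of the fan drawings of~\cite{F17}. The next lemma is proved in the Appendix.

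\begin{lemma}\label{lem:fan}
Let $G$ be cyclic, or let $c=3$. Then $G$ is c-planar if and only if each of its connected components has a fan.
\end{lemma}

An instance is \emph{bimodal} if no vertex has four arcs that are, in the order of its rotation, incoming, outgoing, incoming and outgoing.

\begin{lemma}\label{lem:jordan}
{\rm(a)} An instance that has a fan is bimodal.
{\rm(b)} A directed cycle has a fan if and only if it has exactly $c$ arcs.
\end{lemma}

\begin{proof}
(a) Follow two incoming arcs of $v\in V_i$ back to $W_{i-1}$ and join them along that wall. This gives a simple closed curve through $v$ that avoids $W_i$. Every outgoing arc leads from $v$ to $W_i$ without meeting the curve again, so all of them leave $v$ on the same side of it.

(b) The cycle has $kc$ arcs for some $k\ge1$. In a fan it crosses $W_0$ exactly $k$ times, always from $R_0$ to $R_1$. But $W_0$ alternately enters and leaves the region to the left of the cycle, so consecutive crossings along $W_0$ have opposite directions. Hence $k=1$. Conversely, if $k=1$, take a thin annulus around the cycle and put a wall across each arc.
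\qed\end{proof}

\subsection{Colouring vertices}

Let $K$ be a connected, induced, proper subgraph of a connected graph $J$ embedded on the sphere. Call $K$ \emph{exposed} if all edges leaving $K$ lie in one face $f$ of $K$. This is automatic if $K$ is a tree or if $J-V(K)$ is connected.

Suppose that $K$ is exposed. Since $J$ is connected, all of $J$ outside $K$ lies in $f$. The \emph{rim} of $K$ is a simple closed curve that runs in $f$ closely along the boundary of $f$. It separates $K$ from the other vertices, crosses each edge leaving $K$ once, and meets $J$ nowhere else. To \emph{contract} $K$ is to shrink the side of the rim containing $K$ to a single vertex.

The following fact is known from the two-cluster case~\cite{B98,FKMP15}. Our proof is close to the one in~\cite[Section 2]{BFR21}.

\begin{lemma}\label{lem:two}
Let the vertices of a graph $J$ embedded on the sphere be coloured red and blue, with both colours used. Suppose that both colour classes induce connected graphs, or that both induce forests. Then some simple closed curve separates the red vertices from the blue ones, crosses each red--blue edge once, and meets $J$ nowhere else.
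\end{lemma}

\begin{proof}
It suffices to find the curve after adding edges to $J$. Joining two components creates no cycle, so we may assume that $J$ is connected. If both classes are connected, take the rim of the red one.

Otherwise the classes induce forests with at least three trees in total. As $J$ is connected, some tree $K$ is adjacent to two others. Hence two edges that are consecutive along the rim of $K$ end in different trees, both of the colour opposite to that of $K$. Join these two ends by a new edge running beside the first edge, along the rim, and beside the second edge. The classes still induce forests, with one tree fewer. Repeat until both are connected.
\qed\end{proof}

\section{Algorithm}\label{sec:alg}

A \emph{piece} of an instance $G$ is a connected component of some $G[V_i]$. The instance is \emph{normalized} if it has at least one edge and all its edges are arcs.

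Let $G$ be normalized and bimodal. Its \emph{derivative} $G'$ is defined as follows. Split each vertex $v$ that has both incoming and outgoing arcs into a vertex $v^-$, which keeps the incoming arcs, and a vertex $v^+$, which keeps the outgoing ones. Join the two by a new edge. By bimodality this can be done without crossings in a small disc around $v$. A vertex $v$ with only incoming arcs is renamed $v^-$, and one with only outgoing arcs is renamed $v^+$. Let $V_i^-$ and $V_i^+$ be the sets of vertices $v^-$ and $v^+$ that arise from $V_i$. The clusters of $G'$ are
\[
V_i'=V_i^+\cup V_{i+1}^-.
\]
The old arcs now lie within clusters, and the new edge $v^-v^+$ for $v\in V_i$ is an arc from $V'_{i-1}$ to $V'_i$. Thus $G'$ is an instance with one arc for each vertex that was split.

The following procedure decides whether an instance $G$ has a fan.
\begin{enumerate}
\item If $G$ has no arc, accept.
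\item If some piece is not exposed, reject. Otherwise contract every piece.
\item If $G$ is a directed cycle, accept if it has $c$ arcs and reject otherwise.
\item If $G$ is not bimodal, reject. Otherwise replace $G$ by $G'$ and return to Step~1.
\end{enumerate}

An instance without arcs lies in one cluster and fits into one sector, so Step~1 is correct. Step~2 is justified by Lemma~\ref{lem:norm} below, and it leaves $G$ normalized. Step~3 and the rejection in Step~4 are justified by Lemma~\ref{lem:jordan}, and the replacement by Lemma~\ref{lem:shift} below.

To prove Theorem~\ref{thm:main}, add empty clusters if there are fewer than three, run the procedure on every component, and apply Lemma~\ref{lem:fan}. It remains to bound the running time and to prove Lemmas~\ref{lem:shift} and~\ref{lem:norm}.

\medskip\noindent{\bf Quadratic time.}
Each step takes time linear in the size of the current graph. For Step~2, start at an edge leaving a piece $K$, walk around the face of $K$ that contains it, and list the leaving edges met on the way. The piece is exposed exactly when all leaving edges are listed, and the list is then the rotation of the new vertex.

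Suppose that $G$ has $m$ arcs in Step~4 and that $t$ vertices are split. Each of them has degree at least two, so $t\le m$. Equality would force every vertex to have exactly one incoming and one outgoing arc, which Step~3 has excluded. So $G'$ has fewer than $m$ arcs and fewer than $2m$ edges. There are thus $O(|E|)$ rounds, each of cost $O(|E|)$, where $E$ is the edge set of the input.

\medskip\noindent{\bf Linear time.}
We now avoid spending time on vertices that merely subdivide a directed path. Give each stored edge a \emph{length}. Length $0$ stands for an edge within a cluster. Length $\ell\ge1$ stands for a directed path, possibly closed, of $\ell$ arcs whose inner vertices have degree two. These inner vertices pass the tests of Steps~2 and~4 trivially, so both tests can be run on the stored graph, treating each end of an edge of positive length as an arc. No step needs the indices of the clusters.

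After Step~2, suppress every stored vertex with exactly one incoming and one outgoing edge, adding the two lengths. Stop if only a single loop remains, which is the case handled by Step~3. The replacement in Step~4 becomes:
\begin{quote}
Subtract $1$ from every length. Then split the stored vertices as before, giving the new edges length $1$.
\end{quote}
Indeed, a single arc becomes an edge within a cluster. A path of $\ell\ge2$ arcs becomes a path in which $\ell$ edges within clusters alternate with $\ell-1$ arcs. Each of these $\ell$ edges is a pendant edge of its piece, so contracting it at once does not affect the outcome of the next Step~2.

Let $s$ be the number of stored edges before a replacement. Every stored vertex that is split has degree at least three, so at most $2s/3$ new edges appear. The total length therefore drops by at least $s/3$. The work up to the next replacement, or up to termination, is $O(s)$. The total length starts at no more than $|E|$ and is never negative, so the procedure runs in time $O(|V|+|E|)$.

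\subsection{Constructing the walls}

\begin{lemma}\label{lem:shift}
A normalized bimodal instance $G$ has a fan if and only if $G'$ has one.
\end{lemma}

\begin{proof}
Every edge of the split graph joins two consecutive sets in the cyclic sequence $V_0^-,V_0^+,V_1^-,V_1^+,\dots$ As with the semi-derivative of~\cite{S03}, we group these sets into clusters in two ways:
\[
\begin{array}{lccccccccccc}
\text{old:}\quad&\cdots&\big|&V_0^-& &V_0^+&\big|&V_1^-& &V_1^+&\big|&\cdots\\[3pt]
\text{new:}\quad&\cdots& &V_0^-&\big|&V_0^+& &V_1^-&\big|&V_1^+& &\cdots
\end{array}
\]
The new grouping is $G'$. The old one has a fan if and only if $G$ does, because a vertex can be split, and the new edge contracted, inside a sector. So it suffices to turn a fan for either grouping into a fan for the other.

Take a fan for either grouping. Let $R$ be one of its sectors, and let $X,Y$ be the two sets in $R$, in the order of the sequence. Let $J$ be the embedded graph formed by $\partial R$ and the part of the split graph inside $R$, with additional vertices at the four corners of $R$ and at the points where edges cross its two walls. Colour $X$ and the vertices on the first wall red. Colour $Y$ and the vertices on the second wall blue.

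Edges entering through the first wall end in $X$, and edges leaving through the second start in $Y$. So the red--blue edges of $J$ are the edges between $X$ and $Y$ and the two sides of $R$ on the boundary of the annulus. Each colour class induces a wall, an independent set, and some edges between the two.
\begin{itemize}
\item In the old grouping, $(X,Y)=(V_i^-,V_i^+)$. Every vertex of $X\cup Y$ has \emph{at least one} edge to the wall of its colour, so both classes are connected.
\item In the new grouping, $(X,Y)=(V_i^+,V_{i+1}^-)$. Every vertex of $X\cup Y$ has \emph{at most one} edge to the wall of its colour, so both classes induce forests.
\end{itemize}
In either case Lemma~\ref{lem:two} applies. Its curve crosses $\partial R$ exactly twice, once on each boundary circle of the annulus. The part of the curve inside $R$ therefore cuts $R$ into two discs, one containing the first wall and $X$, the other containing $Y$ and the second wall. It crosses each edge between $X$ and $Y$ once and meets the split graph nowhere else.

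Draw such a curve in every sector and erase the previous walls. The $c$ curves are the walls of a fan for the other grouping.
\qed\end{proof}

\subsection{Normalization}

The contraction step is standard; see, for example,~\cite{F17b}.

\begin{lemma}\label{lem:norm}
An instance $G$ with at least one arc has a fan if and only if all its pieces are exposed and the instance obtained by contracting them has a fan.
\end{lemma}

\begin{proof}
Suppose that $G$ has a fan, and let $K$ be a piece in $V_i$. The complement of the interior of $R_i$ is connected and avoids $K$, so it lies in one face of $K$. Every edge leaving $K$ ends in this complement, and so lies in the same face. Hence $K$ is exposed, and the disc that is shrunk in contracting $K$ can be taken in the interior of $R_i$. The fan thus survives the contractions.

Conversely, take a fan of the contracted instance. Choose disjoint small discs around its vertices, each inside a sector, and undo the contractions within these discs. The result is a fan of $G$.
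\qed\end{proof}

\section*{Appendix}

\subsection*{Discs and fans}

\begin{proof}[of Lemma~\ref{lem:fan}]
Suppose that every component has a fan. Fix $c$ rays from the origin, numbered counterclockwise. Map the annuli onto disjoint round annuli centred at the origin by orientation-preserving homeomorphisms that take each $W_i$ into the $i$th ray. The cyclic orders can be made to agree by choosing which boundary circle goes inside. The rays cut a large disc into the required discs $D_i$.

Conversely, take an embedding and discs that witness c-planarity, and view them on the sphere. Shrink the discs slightly so that they are disjoint. An edge crosses $\partial D_i$ exactly when it has one end in $V_i$ and the other outside. Shrinking each $D_i$ to a point $d_i$ therefore leaves an embedded loopless graph $Q$ whose edges are those of $E_0,\dots,E_{c-1}$.

We may assume that $d_i$ and $d_{i+1}$ are adjacent for every $i$. This holds by definition if $G$ is cyclic. If $c=3$, first add edges to make $Q$ connected. If, say, $d_0d_2$ is still missing, then two consecutive edges at $d_1$ lead to $d_0$ and $d_2$, and we draw $d_0d_2$ beside them.

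Build $Q$ from a cycle $d_0d_1\dots d_{c-1}$ by inserting the remaining edges one at a time. At the start, the dual graph consists of two vertices $N$ and $S$ joined by $c$ edges. Since $c\ge3$, a new edge $d_id_{i+1}$ lies either in one of the two $c$-gonal faces or in a digon between $d_i$ and $d_{i+1}$. In both cases it cuts off a digon, and so it subdivides an edge of the dual. In the end the dual consists of internally disjoint paths $P_0,\dots,P_{c-1}$ from $N$ to $S$. The path $P_i$ crosses exactly the edges between $d_i$ and $d_{i+1}$, once each, and $d_i$ lies between $P_{i-1}$ and $P_i$.

Remove small open discs around $N$ and $S$, and expand each $d_i$ back to $D_i$. The remaining annulus, with the paths $P_i$ as walls, is a fan of every component of $G$.
\qed\end{proof}

\end{document}
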